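\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\let\Re\undefined
\let\Im\undefined
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\G}{\mathsf{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\ab}[1]{\lvert #1\rvert}
\newcommand{\yes}{\mathrm{yes}}
\newcommand{\no}{\mathrm{no}}

\begin{document}
\title{Complexity threshold for Grothendieck norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Grothendieck $d$-norms of a matrix maximize its quadratic or bilinear form over vectors in dimension $d$. They agree with their semidefinite relaxations once $d$ reaches the Barvinok--Pataki rank $R$, which is about $\sqrt{2n}$ for a real matrix of size $n$. We prove that they are NP-hard at every smaller rank, including $R-1$, over both $\mathbb{R}$ and $\mathbb{C}$. This settles a conjecture of Friedland and Lim, with its endpoint corrected. We also determine their approximability. For every $d\le R-2$, the best polynomial-time approximation factor is $1+\Theta(1/d-1/R)$ unless $\mathrm{P}=\mathrm{NP}$, and the semidefinite relaxation attains this order. The same holds for the rank-$d$ maxcut problem. For $1\ll d\ll\sqrt n$ we find the leading constant, under randomized reductions: the optimal factor over $\mathbb{R}$ is $1+(1+o(1))/d$ for general matrices and $1+(1+o(1))/(2d)$ for positive semidefinite ones.
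\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Bbbk=\mathbb{R}$ or $\mathbb{C}$ and let $\mathbb{S}^n$ be the space of symmetric or Hermitian $n\times n$ matrices. Friedland and Lim \cite{FL} define the \emph{Grothendieck $d$-norms} of $A\in\mathbb{S}^n$ and $B\in\Bbbk^{p\times q}$ by
\begin{equation}\label{eq:norms}
\begin{gathered}
\nm{A}_{\gamma,d}=\max_{\nm{x_i}=1}\Bigl\lvert\sum_{i,j}a_{ij}\langle x_i,x_j\rangle\Bigr\rvert,\qquad
\nm{A}_{\Gamma,d}=\max_{\nm{x_i}\le1}\Bigl\lvert\sum_{i,j}a_{ij}\langle x_i,x_j\rangle\Bigr\rvert,\\
\nm{B}_{\G,d}=\max_{\nm{x_i}=\nm{y_j}=1}\Bigl\lvert\sum_{i,j}b_{ij}\langle x_i,y_j\rangle\Bigr\rvert,
\end{gathered}
\end{equation}
with all vectors in $\Bbbk^d$; the first is only a seminorm. At $d=1$ they include maxcut. For large $d$ they become the values $\nm{A}_\gamma$, $\nm{A}_\Gamma$, $\nm{B}_\G$ of semidefinite programs. The algorithmic content of the Grothendieck inequality, and of its symmetric and conic versions in \cite{FL}, is that the tractable end of this scale approximates the rest of it.

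We answer two questions about the ranks in between. At which rank do the norms become tractable? Below that rank, how much better than the semidefinite program can an efficient algorithm do?

\subsection{The threshold}

Let $\kappa=\dim_{\mathbb{R}}\Bbbk$ and set
\[
D(r)\coloneqq\dim_{\mathbb{R}}\mathbb{S}^r=r+\kappa\binom r2,\qquad R=R(n)\coloneqq\max\{r: D(r)\le n\}.
\]
Define the \emph{size} of $A\in\mathbb{S}^n$ to be $n$, and that of a rectangular $B\in\Bbbk^{p\times q}$ to be $n=p+q-1$. By the rank bounds of Barvinok \cite{Bar}, Pataki \cite{Pat}, and Tsirelson \cite{Tsi}, the norms of a matrix of size $n$ equal their semidefinite relaxations when $d\ge R$.

Friedland and Lim conjectured \cite[Conjecture~2.18]{FL} that, over both fields, the first two norms are NP-hard whenever $D(d)\le n$, and the third whenever $D(d)\le p+q$. The ranks $d\ge R$ at the very top of these ranges have to be excluded. We prove in Theorem~\ref{thm:main} that there is no other exception:
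\begin{equation}\label{eq:threshold}
\text{each of the norms in \eqref{eq:norms} is NP-hard on matrices of size $n$ for every } 1\le d\le R(n)-1.
\end{equation}
Here $d$ may be any efficiently computable function of $n$. For the first two norms the hard matrices are positive semidefinite, and over $\mathbb{R}$ they are weighted graph Laplacians.

\subsection{Optimal approximations}

Below the threshold, approximability is governed by
\[
\delta=\delta(n,d)\coloneqq\frac1d-\frac1R.
\]
We will see that the largest ratio between the semidefinite relaxation and the $d$-norm, over matrices of size $n$, lies between $1+\delta/1280$ and $1+11\delta$. Theorem~\ref{thm:main} gives an absolute constant $c>0$ such that
\begin{equation}\label{eq:order}
\text{approximation within a factor $1+c\delta$ is NP-hard for every } 1\le d\le R-2.
\end{equation}
For $d=R-1$ we obtain the same conclusion if $n\ge D(R)+n^\varepsilon$, and the factor $1+n^{-\varepsilon}\delta$ otherwise.

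When $d\to\infty$ and $d=o(\sqrt n)$, the relaxation is optimal down to the leading constant. By Theorems~\ref{thm:ineq} and \ref{thm:sharp}, the best polynomial-time approximation factor is then
\begin{equation}\label{eq:sharp}
1+\frac{1+o(1)}{\kappa d}\ \text{ for each norm in \eqref{eq:norms}},\qquad
1+\frac{1+o(1)}{2\kappa d}\ \text{ on positive semidefinite matrices},
\end{equation}
unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

\subsection{Fixed and growing ranks}

The earlier hardness results that we know of concern a fixed rank. For $d=1$, Bri\"et, Regev, and Saket \cite{BRS} proved that $\pi/2$ and $4/\pi$ are the optimal factors on real and complex positive semidefinite matrices. For each fixed $d$, Bri\"et, de Oliveira Filho, and Vallentin \cite{BOV} found the optimal factor on real positive semidefinite matrices under the unique games conjecture. Their proof is a reduction from $d=1$, so \cite{BRS} makes it unconditional. It carries a constant additive error, and therefore says nothing when $d\to\infty$. For Laplacians, hardness at fixed rank was conjectured by Lov\'asz \cite[p.~236]{Lov}. It was proved for $d=3$ by Kallaugher et al.\ \cite{KPTWY} and for every fixed $d$ by Piddock \cite{Pid}, and Heilman \cite{Hei} obtained the sharp unique games hardness for $d=3$. Related membership problems are treated in \cite{ELV}.

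The obstacle at high rank is a shortage of indices. Just forcing $r$ vectors to be linearly independent at the optimum takes $D(r)$ indices, and near the threshold this is nearly the whole matrix. We spend these indices on a penalty for non-orthogonality among $r$ vectors, and place the hard problem in the choice of the $r-d$ linear relations that these vectors must satisfy. If $R-d$ is large, each relation encodes one Boolean variable. If $R-d$ is small, each relation encodes a whole assignment. If no index at all is left over, we arrange for the cheapest relation to be supported on a maximum clique.

Several ingredients are borrowed. Controlling an inner product with one auxiliary vector is standard \cite{ELV,Pid,Slo}. Balancing the resulting bilinear form with the sum of all the vectors goes back to the extremal Bell expressions of V\'ertesi and P\'al \cite{VP}; see also \cite{GLL}. The Motzkin--Straus formula is a familiar source of hardness in polynomial optimization \cite{HL}. Section~\ref{sec:sharp} uses random sign sums over a label cover instance, as in \cite{BRS}, and the Davie--Reeds device of subtracting a multiple of the identity from a projection \cite{Dav,Ree}.

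\subsection*{Notations}

We write $\mathbb{S}^n_+$ for the positive semidefinite cone and $\mathbb{L}^n$ for the cone of Laplacians of graphs with nonnegative weights. There are five \emph{settings}: the three norms in \eqref{eq:norms} on all matrices of size $n$; the $(\gamma,d)$-seminorm on $\mathbb{S}^n_+$; and, for $\Bbbk=\mathbb{R}$, the $(\gamma,d)$-seminorm on $\mathbb{L}^n$. In any of them, $\nm{M}_{\bullet,d}$ denotes the norm and $\nm{M}_\bullet$ its relaxation. Statements apply to both fields, and constants in $O(\cdot)$ are absolute.

We use $\langle x,y\rangle=x^*y$, the standard basis vectors $e_i$, the all-ones vector $\mathbf{1}$, and the Frobenius norm $\nm{\cdot}_F$. A \emph{configuration} in $\Bbbk^d$ is a matrix $X$ with unit columns $x_i\in\Bbbk^d$, and $G=X^*X=(g_{ij})$ is its Gram matrix. Conjugating all vectors in \eqref{eq:norms} gives
\[
\nm{A}_{\gamma,d}=\max_X\ab{\tr(XAX^*)},\qquad \nm{B}_{\G,d}=\max_{X,Y}\Re\tr(XBY^*),
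\]
with maxima over configurations. We need the following elementary facts \cite[Proposition~2.5, Corollary~2.6, Proposition~2.8]{FL}:
\begin{equation}\label{eq:relations}
\nm{A}_{\Gamma,d}=\max_\Lambda\nm{\Lambda A\Lambda}_{\gamma,d},\quad
2\nm{B}_{\G,d}=\bigl\lVert\begin{bsmallmatrix}0&B\\B^*&0\end{bsmallmatrix}\bigr\rVert_{\gamma,d},\quad
\nm{A}_{\gamma,d}\le\nm{A}_{\Gamma,d}\le\nm{A}_{\G,d}.
\end{equation}
Here $\Lambda$ is diagonal with entries in $[0,1]$, and both inequalities are equalities on $\mathbb{S}^n_+$. Note also that $\lfloor\sqrt n\rfloor\le R\le\sqrt{2n}$ and $D(r)-D(r-1)\ge r$.

\section{Grothendieck inequality for matrices of a given size}\label{sec:ineq}

We begin with the guarantees that our hardness results will match. The first is known \cite{Bar,Pat,Tsi}. Since the exact rank matters here, we give a proof that covers both fields.

\begin{proposition}\label{prop:stable}
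If $M$ has size $n$ and $d\ge R(n)$, then $\nm{M}_{\bullet,d}=\nm{M}_\bullet$.
\end{proposition}
\begin{proof}
The value $\nm{A}_\gamma$ is attained at an extreme point $X^*X$ of the set of correlation matrices, where $X\in\Bbbk^{r\times n}$ has rank $r$. If $H\in\mathbb{S}^r$ satisfies $x_i^*Hx_i=0$ for all $i$, then $X^*(I\pm tH)X$ are correlation matrices for small $t$, so $H=0$. Thus the matrices $x_ix_i^*$ span $\mathbb{S}^r$ and $D(r)\le n$. The $\Gamma$-norm follows by \eqref{eq:relations}.

For $B\ne0$, choose in the same way an optimal pair $X,Y$ in $\Bbbk^r$ such that the $p+q$ matrices $x_ix_i^*$, $y_jy_j^*$ span $\mathbb{S}^r$. Optimality in each column gives $XB=YN$ and $YB^*=XN'$, where $N,N'$ are nonnegative diagonal and $\tr N=\nm{B}_\G>0$. Then $YNY^*=XBY^*=XN'X^*$ is a nontrivial linear relation, so $D(r)\le p+q-1$.
\end{proof}

For a standard Gaussian vector $Z\in\mathbb{R}^k$, let
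\[
\chi(k)\coloneqq\frac{(\E\nm{Z})^2}{k}=\frac{2\,\Gamma((k+1)/2)^2}{k\,\Gamma(k/2)^2}=1-\frac1{2k}+O(k^{-2}).
\]
The next result combines projection rounding \cite{BBT,BOV} with the remainder estimate of Rietz \cite{Rie}. Its last assertion is already in \cite{BOV,FL}.

\begin{theorem}\label{thm:ineq}
If $M$ has size $n$ and $d<R$, then
\[
\nm{M}_\bullet\le(1+11\delta)\nm{M}_{\bullet,d},\qquad (2\chi(\kappa d)-1)\nm{M}_\bullet\le\nm{M}_{\bullet,d}.
\]
On $\mathbb{S}^n_+$, the factor $2\chi(\kappa d)-1$ may be replaced by $\chi(\kappa d)$.
\end{theorem}
\begin{proof}
By \eqref{eq:relations} and Proposition~\ref{prop:stable}, it suffices to treat a Hermitian $A$ for which $\nm{A}_\gamma$ is attained by a configuration $X$ in $\Bbbk^R$. Let $T$ be $\sqrt{R/d}$ times the first $d$ rows of a Haar orthogonal or unitary matrix, so that $\E\, T^*T=I$. For a unit vector $x$, put $\hat x=Tx/\nm{Tx}$ and $a=\E\nm{Tx}$. Then $\E\langle\hat x,Ty\rangle=a\langle x,y\rangle$ for all $y$. This is clear for $y=x$, and for $y\perp x$ it follows by composing $T$ with the reflection that negates $y$.

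Let $\hat G$ be the Gram matrix of the $\hat x_i$. The random vectors $\hat x_i-aTx_i$ have expected Gram matrix $\E\hat G-a^2G$, whose diagonal entries are $1-a^2$. Hence $\E\hat G=a^2G+(1-a^2)G'$ for a correlation matrix $G'$, and
\[
\nm{A}_{\gamma,d}\ge\ab{\tr(A\,\E\hat G)}\ge(2a^2-1)\nm{A}_\gamma .
\]
If $A\succeq0$, then $\tr(AG')\ge0$ and the factor improves to $a^2$.

The length and direction of a Gaussian vector are independent, so $a^2=\chi(\kappa d)/\chi(\kappa R)\ge\chi(\kappa d)$. Also $(d/R)\nm{Tx}^2$ has the beta distribution with parameters $\kappa d/2$ and $\kappa(R-d)/2$. Therefore
\[
1-a^2\le\E(\nm{Tx}-1)^2\le\E(\nm{Tx}^2-1)^2=\frac{2(R-d)}{d(\kappa R+2)}\le2\delta .
\]
For $\delta\le1/8$ this gives the factor $(1-4\delta)^{-1}\le1+8\delta$. For $\delta>1/8$, use the symmetric Grothendieck inequality $\nm{A}_\gamma\le\sinh(\pi/2)\nm{A}_{\gamma,1}$ of \cite[Theorem~4.3]{FL} and $\sinh(\pi/2)<1+11/8$.
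\end{proof}

\section{Length constraints}\label{sec:encode}

This section shows how a Grothendieck norm can express a least squares problem about unit vectors with almost no waste of indices.

A \emph{system} $\mathcal{S}$ on a finite index set $J$ is a finite list of triples $(\mu,b,v)$ with $\mu>0$, $b\ge0$, $v\in\Bbbk^J$. We read a triple as the \emph{constraint} $\nm{Xv}=b$, with weight $\mu$, on a configuration $X$ indexed by $J$. Set
\[
\ell_{\mathcal{S}}(X)\coloneqq\sum_{\mathcal{S}}\mu(\nm{Xv}-b)^2,\qquad
w(\mathcal{S})\coloneqq\sum_{\mathcal{S}}\mu(b+\nm{v}_1)^2,\qquad
\sigma(\mathcal{S})\coloneqq\ab{J}+\ab{\mathcal{S}}.
\]
We call $\ell_{\mathcal{S}}(X)$ the \emph{loss}.

\begin{lemma}\label{lem:psd}
There is an explicit positive semidefinite matrix $A_{\mathcal{S}}$ of order $\sigma(\mathcal{S})$ such that, for every configuration $X$ in $\Bbbk^d$,
\[
\max_Y\tr\bigl([X,Y]A_{\mathcal{S}}[X,Y]^*\bigr)=w(\mathcal{S})-\ell_{\mathcal{S}}(X),
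\]
where $Y$ ranges over configurations in $\Bbbk^d$ indexed by $\mathcal{S}$. If every $v$ has nonnegative entries, then $A_{\mathcal{S}}$ is a weighted Laplacian.
\end{lemma}
\begin{proof}
For a vector $a$, let $L(a)=\nm{a}_1\diag(\ab{a_i})-aa^*$. This matrix is positive semidefinite by Cauchy--Schwarz, and it is a Laplacian if $a\ge0$. For a configuration $Z$ we have $\tr(ZL(a)Z^*)=\nm{a}_1^2-\nm{Za}^2$. Associate with the $l$th constraint the vector $a_l=(v_l,b_le_l)$, and let $A_{\mathcal{S}}=\sum_l\mu_lL(a_l)$. Since $\min_{\nm{y}=1}\nm{Xv+by}^2=(\nm{Xv}-b)^2$, the formula follows.
\end{proof}

The reductions in Section~\ref{sec:hard} are specified by the following data:
\begin{enumerate}[\upshape (i)]
\item a \emph{core} $U=\{1,\dots,r\}$ with positive weights $z=(z_i)_{i\in U}$, and a number $0\le\beta\le\nm{z}_1$;
\item a set of \emph{soft} pairs in $U$, and a number $0<\tau\le1$;
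\item a system $\mathcal{T}$ of \emph{tests}, possibly empty, on an index set $J$ that may overlap $U$. If $\Bbbk=\mathbb{R}$, its vectors $v$ are required to be nonnegative.
\end{enumerate}
Put $\theta_{ij}=\tau$ for soft pairs and $\theta_{ij}=1$ for the other pairs. Vectors indexed by $U$ or $J$ are extended by zero to $U\cup J$. For a configuration $X$ indexed by $U\cup J$, let
\[
Q_\pm(X)\coloneqq\sum_{1\le i<j\le r}\theta_{ij}(1+\theta_{ij})^{\pm2}z_iz_j\ab{g_{ij}}^2 .
\]

\begin{proposition}\label{prop:encode}
In each setting, these data yield an explicit matrix $M$ of size at most $D(r)+2\sigma(\mathcal{T})$ and a number $W\le40\nm{z}_1^2/\tau+w(\mathcal{T})$ with the following property. For every $d$, the deficit $\Delta_d\coloneqq W-\nm{M}_{\bullet,d}$ satisfies
\begin{equation}\label{eq:deficit}
\min_X\bigl[Q_-(X)+\tfrac12\ell_{\mathcal{T}}(X)\bigr]\le\Delta_d\le\min_X\bigl[Q_+(X)+\ell_{\mathcal{T}}(X)+2(\nm{Xz}-\beta)^2\bigr],
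\end{equation}
with minima over configurations in $\Bbbk^d$.
\end{proposition}
\begin{proof}
Let $\Omega=\{1\}$ over $\mathbb{R}$ and $\Omega=\{(1+\mathrm{i})/2,(1-\mathrm{i})/2\}$ over $\mathbb{C}$. Then
\[
\ab{\omega}^2=1/\kappa,\qquad\sum_{\omega\in\Omega}\omega=1,\qquad\sum_{\omega\in\Omega}(\Re\omega g)^2=\ab{g}^2/\kappa\quad(g\in\Bbbk).
\]
For each choice of sign, let $\mathcal{O}^\pm$ consist of the $\kappa\binom r2$ constraints
\[
\mu=\kappa z_iz_j/\theta,\qquad b=\sqrt{1+\theta^2/\kappa},\qquad v=e_i\pm\theta\omega e_j\qquad(i<j,\ \theta=\theta_{ij},\ \omega\in\Omega).
\]
For such a constraint, $\nm{Xv}^2-b^2=\pm2\theta\Re(\omega g_{ij})$ and $2/(1+\theta)\le2-\theta\le\nm{Xv}+b\le2(1+\theta)$. Dividing, squaring, and summing gives
\begin{equation}\label{eq:pairs}
Q_-(X)\le\ell_{\mathcal{O}^\pm}(X)\le Q_+(X).
\end{equation}
Since $b+\nm{v}_1\le4$, we also have $w(\mathcal{O}^\pm)\le32\nm{z}_1^2/\tau$.

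\underline{\textsc{Case I}: Hermitian matrices.}\; Take $\mathcal{S}=\mathcal{O}^+\cup\mathcal{T}$, $M=A_{\mathcal{S}}$, and $W=w(\mathcal{S})$. The order of $M$ is at most $D(r)+\sigma(\mathcal{T})$. It is positive semidefinite, and a Laplacian over $\mathbb{R}$. Lemma~\ref{lem:psd} and \eqref{eq:relations} give $\Delta_d=\min_X\ell_{\mathcal{S}}(X)$, and \eqref{eq:deficit} follows from \eqref{eq:pairs}.

\underline{\textsc{Case II}: rectangular matrices.}\; Let $\mathcal{B}$ be $\mathcal{O}^-$ together with the constraint $(\kappa,\beta,z)$. The matrix $\sum_{\mathcal{B}}\mu vv^*$ is diagonal, because $\mathcal{O}^-$ contributes $-\kappa z_iz_j$ to each off-diagonal entry and the new constraint contributes $\kappa z_iz_j$. Hence $\sum_{\mathcal{B}}\mu\nm{Xv}^2=\sum_{\mathcal{B}}\mu\nm{v}^2$ for all configurations, and
\[
2\sum_{\mathcal{B}}\mu b\nm{Xv}=w_0-\ell_{\mathcal{B}}(X),\qquad w_0\coloneqq\sum_{\mathcal{B}}\mu(b^2+\nm{v}^2)\le40\nm{z}_1^2/\tau .
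\]
Let $Z=[X_J,Y]$ be as in Lemma~\ref{lem:psd} for $\mathcal{T}$, where $X_J$ consists of the columns indexed by $J$. Let $M$ be the matrix of the form
\[
2\sum_{l\in\mathcal{B}}\mu_lb_l\Re\langle y_l',Xv_l\rangle+\Re\tr(ZA_{\mathcal{T}}Z'^*),
\]
with $(X,Y)$ on one side and $((y'_l),Z')$ on the other. It has at most $r+\sigma(\mathcal{T})$ rows and $\kappa\binom r2+1+\sigma(\mathcal{T})$ columns, so its size is as claimed.

Put $W=w_0+w(\mathcal{T})$ and fix $X$. The first term has maximum $w_0-\ell_{\mathcal{B}}(X)$. The second reaches $w(\mathcal{T})-\ell_{\mathcal{T}}(X)$ with $Z'=Z$. As $A_{\mathcal{T}}\succeq0$, it never exceeds
\[
\tfrac12\tr(ZA_{\mathcal{T}}Z^*)+\tfrac12\tr(Z'A_{\mathcal{T}}Z'^*)\le w(\mathcal{T})-\tfrac12\ell_{\mathcal{T}}(X).
\]
Now \eqref{eq:pairs} gives \eqref{eq:deficit}.
\end{proof}

The simplest choice of data shows that Theorem~\ref{thm:ineq} has the right order at every rank.

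\begin{corollary}\label{cor:gap}
In each setting and for each $d<R$, there is a matrix $M$ of size $n$ with $\nm{M}_\bullet>0$ and $\nm{M}_\bullet\ge(1+\delta/1280)\nm{M}_{\bullet,d}$.
\end{corollary}
\begin{proof}
Take $r=\min(R,2d)$, $z=\mathbf{1}$, $\beta=\sqrt r$, $\tau=1$, and no tests, and pad $M$ with zeros. An orthonormal configuration gives $\Delta_r=0$. In $\Bbbk^d$ the Gram matrix has at least $r-d$ zero eigenvalues, so $Q_-=\frac18\nm{G-I}_F^2\ge(r-d)/8$. Finally, $W\le40r^2$ and $(r-d)/r^2\ge\delta/4$.
\end{proof}

\section{NP-hardness below the threshold}\label{sec:hard}

Let $\Phi$ be a 3CNF formula of length $\ab{\Phi}\ge2$. We say that a pair $(M,t)$ \emph{encodes $\Phi$ with gap $\rho$} if
\[
\Phi\text{ unsatisfiable}\ \Longrightarrow\ \nm{M}_{\bullet,d}\le t,\qquad
\Phi\text{ satisfiable}\ \Longrightarrow\ \nm{M}_{\bullet,d}>(1+\rho)t .
\]
An approximation of the norm within a factor $1+\rho$ then decides $\Phi$.

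Each of our three reductions applies Proposition~\ref{prop:encode}. It provides explicit numbers $0\le\Delta_\yes<\Delta_\no$, whose difference is at least inverse polynomial in $n$, such that $\Delta_d\le\Delta_\yes$ if $\Phi$ is satisfiable and $\Delta_d\ge\Delta_\no$ if it is not. We pad $M$ with zeros to size $n$ and round it to a rational matrix, changing its norm by at most $(\Delta_\no-\Delta_\yes)/6$. To stay in $\mathbb{L}^n$ we round the edge weights, and to stay in $\mathbb{S}^n_+$ we add a small multiple of $I$ after rounding. With a suitable rational $t\le W$, this encodes $\Phi$ with gap
\begin{equation}\label{eq:gap}
\rho=(\Delta_\no-\Delta_\yes)/(3W).
\end{equation}

The first two reductions start from a standard form of the PCP theorem. Say that $y\in\{0,1\}^m$ \emph{satisfies} a set $S\subseteq\{1,\dots,m\}$ if $\sum_{p\in S}y_p=1$.

\begin{lemma}\label{lem:pcp}
There are a constant $\alpha\in(0,1]$ and a polynomial-time algorithm that turns $\Phi$ into a family of two- and three-element subsets of $\{1,\dots,m\}$ with the following properties. Each element lies in at least one and at most six sets. If $\Phi$ is satisfiable, some $y$ satisfies all the sets. Otherwise every $y$ violates at least $\alpha m$ of them.
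\end{lemma}
\begin{proof}
By \cite{ALMSS} and \cite[Proposition~2.1.2]{Fei}, we may assume that each clause has three distinct variables, that each variable occurs in five clauses, and that in the unsatisfiable case every assignment violates a fixed fraction of the clauses. Introduce an element for each literal, and a set $\{u,\bar u\}$ for each variable $u$. For a clause $l_1\vee l_2\vee l_3$, introduce four new elements and the sets
\[
\{\bar l_1,p_1,p_2\},\qquad\{l_2,p_2,p_3\},\qquad\{\bar l_3,p_3,p_4\}.
\]
Given consistent values of the literals, these three sets can be satisfied exactly when the clause is true. If $y$ violates $j$ sets, its values on the positive literals violate at most $5j$ clauses. Since $m$ is proportional to the number of clauses, the lemma follows.
\end{proof}

Taking disjoint copies, we may assume that $m$ exceeds any given absolute constant. We refer to the elements $1,\dots,m$ as variables.

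\subsection{Ranks far from the threshold}

Here the core is divided into $d$ blocks. Orthogonality between the blocks confines each of them to a line, and the signs along these lines form an assignment.

\begin{proposition}\label{prop:far}
If $R-d\ge100m$, then in time polynomial in $n$ one can encode $\Phi$ by a matrix of size $n$ with gap at least $c_1\delta$, where $c_1>0$ is an absolute constant.
\end{proposition}
\begin{proof}
Let $P=\lfloor(R-d)/48\rfloor$, $s=\min(d,P)$, and $h=\lfloor P/s\rfloor$. Then $m\le P/2\le sh\le P$. Take $\lfloor sh/m\rfloor$ disjoint copies of the family in Lemma~\ref{lem:pcp}, and add unconstrained variables until there are $sh$ in all. In the unsatisfiable case every assignment violates at least $\alpha sh/2$ sets.

The core has blocks $U_1,\dots,U_d$. Each of the first $s$ blocks contains an \emph{anchor} of weight $1/3$, together with $h$ of the variables and one \emph{twin} for each of them. Variables and twins have weight $1/(3h)$. Each remaining block is a single anchor of weight $1$. Thus $r=d+2sh$, and every block has weight $1$. The soft pairs are the pairs inside a block, and $\beta^2=d-s+s/9$.

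Write $a(p)$ for the anchor in the block of a variable $p$. For every set $S$, include the following tests with weight $1/h$:
\begin{gather*}
\Bigl\lVert\sum\nolimits_{p\in S}(x_p+x_{a(p)})\Bigr\rVert=2,\qquad
\nm{x_{a(p)}+x_{a(q)}}=\sqrt2\quad(p,q\in S,\ p<q,\ a(p)\ne a(q)),\\
\nm{x_p+\mathrm{i}x_{a(p)}}=\sqrt2\quad(p\in S,\ \text{only if }\Bbbk=\mathbb{C}).
\end{gather*}
There are at most $3sh$ sets, with at most seven tests each, and they involve at most $2sh$ indices. So $\sigma(\mathcal{T})\le23sh$ and the size is at most $D(d+2sh)+46sh\le D(d+48sh)\le n$. Also $w(\mathcal{T})=O(s)$, whence $W=O(d^2/\tau)$.

\underline{\textsc{Case I}: $\Phi$ is satisfiable.}\; Let $y$ satisfy all the sets. Choose orthonormal anchors, put $x_p=(2y_p-1)x_{a(p)}$, and give the twin of $p$ the vector $-x_p$. All tests hold, $\nm{Xz}=\beta$, and different blocks are orthogonal. Hence $\Delta_d\le Q_+(X)\le2\tau s$.

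\underline{\textsc{Case II}: $\Phi$ is unsatisfiable.}\; Let $X$ be a configuration in $\Bbbk^d$. The matrices $C_a=\sum_{i\in U_a}z_ix_ix_i^*\in\mathbb{S}^d_+$ have trace $1$, so $\tr\bigl[(\sum_aC_a)^2\bigr]\ge d$. It follows that
\begin{equation}\label{eq:welch}
8Q_-(X)\ge\sum_{a\ne b}\tr(C_aC_b)\ge\sum_a(1-\tr C_a^2)\ge\frac{2}{9h}\sum_p\bigl(1-\ab{g_{p,a(p)}}^2\bigr),
\end{equation}
where the last step uses $1-\tr C_a^2=\sum_{i,j\in U_a}z_iz_j(1-\ab{g_{ij}}^2)$.

Set $y_p=1$ if $\Re g_{p,a(p)}\ge0$ and $y_p=0$ otherwise. Let $f_S$ be the sum of $\sum_{p\in S}(1-\ab{g_{p,a(p)}}^2)$ and the unweighted squared errors of the tests for $S$. If $f_S=0$, then $x_p=\pm x_{a(p)}$ for $p\in S$, and distinct anchors of $S$ have inner products with zero real part. The first test then says that exactly one of these signs is positive.

Now $f_S$ is a continuous function of a correlation matrix of order at most six, and it takes one of finitely many forms, according to $\ab{S}$ and to which anchors coincide. By compactness there is an absolute $c_0>0$ such that $f_S\ge c_0$ whenever $y$ violates $S$. Summing over $S$ and using \eqref{eq:welch},
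\[
c_0\alpha sh/2\le\sum_Sf_S\le216h\,Q_-(X)+h\,\ell_{\mathcal{T}}(X).
\]
Thus $\Delta_d\ge c_0\alpha s/432$.

Choose $\tau$ to be a small absolute constant. Then \eqref{eq:gap} is at least a constant times $s/d^2$, and $s/d^2\ge\delta/96$.
\end{proof}

\subsection{Ranks near the threshold}

A core vector costs at least $d$ indices, so near the threshold we cannot afford one for each variable. Instead we store the whole assignment in the coordinates of a single vector. The tests confine these coordinates to a polytope, and the rank constraint pushes them to the unit sphere.

\begin{proposition}\label{prop:near}
If $1\le R-d<100m$, $n\ge m^{10}$, and $n-D(d+1)\ge m^4$, then in time polynomial in $n$ one can encode $\Phi$ by a matrix of size $n$ with gap at least $c_2\delta$, where $c_2>0$ is an absolute constant.
\end{proposition}
\begin{proof}
Let $s=\max(1,R-d-1)$, $r=d+s$, $z=\mathbf{1}$, and $\beta=\sqrt r$. We have $R\ge m^5$. Since $r=d+1$ or $r=R-1$, we also have $n-D(r)\ge m^4$. Divide the core into $s$ blocks of size $m+1$ and singletons. The soft pairs are the pairs inside a block.

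Each of the $s$ blocks receives its own tests. Denote its vectors by $x_0,\dots,x_m$, introduce further vectors $u_1,\dots,u_m$ outside the core, and let $b_0=\frac12(2+2/\sqrt m)^{1/2}$. The tests, all of weight $m^5$, are
\begin{align*}
\nm{x_p+x_q}&=\sqrt2&&(1\le p<q\le m),\\
\nm{x_p+\mathrm{i}x_q}&=\sqrt2&&(0\le p<q\le m,\ \text{only if }\Bbbk=\mathbb{C}),\\
\nm{x_0+x_p+b_0u_p}&=b_0&&(1\le p\le m),\\
\Bigl\lVert x_0+\sum\nolimits_{p\in S}x_p\Bigr\rVert&=\bigl(1+\ab{S}+2(\ab{S}-2)/\sqrt m\bigr)^{1/2}&&(S\text{ in the family}).
\end{align*}
As $\sigma(\mathcal{T})=O(m^3)$, the size is at most $n$. As $w(\mathcal{T})=O(m^8)$, we have $W=O(r^2/\tau)$.

\underline{\textsc{Case I}: $\Phi$ is satisfiable.}\; Let $y$ satisfy all the sets and put $\xi_p=1-2y_p$, so that $\sum_{p\in S}\xi_p=\ab{S}-2$. There are $d$ core vectors other than the $s$ vectors $x_0$; choose them orthonormal. In each block set $x_0=m^{-1/2}\sum_p\xi_px_p$. Since $\nm{x_0+x_p}\le2b_0$ and $d\ge2$, some unit vector $u_p$ passes the third test. The other tests hold by inspection.

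We have $Q_+(X)\le4\tau s$ and $\bigl\lvert\nm{Xz}^2-r\bigr\rvert\le2s\sqrt m$. Therefore $\Delta_d\le4\tau s+8s^2m/r\le5\tau s$, once $m$ is large in terms of $\tau$.

\underline{\textsc{Case II}: $\Phi$ is unsatisfiable.}\; We first claim that if the tests of a block have loss less than $m+1$, then the Gram matrix of that block has least eigenvalue at least $\alpha/20$.

Indeed, each of its tests then holds up to $O(m^{-2})$. So $g_{pq}$ for $1\le p<q$, and $\Im g_{0p}$, are $O(m^{-2})$. The numbers $\xi_p=\sqrt m\Re g_{0p}$ satisfy
\[
\xi_p\le1+O(m^{-3/2}),\qquad\sum\nolimits_{p\in S}\xi_p=\ab{S}-2+O(m^{-3/2}).
\]
Every $p$ lies in some set, so $\ab{\xi_p}\le1+O(m^{-3/2})$. Put $y_p=1$ if $\xi_p<0$ and $y_p=0$ otherwise. If $\ab{\xi_p}\ge1/2$ throughout $S$, then the integer $\sum_{p\in S}y_p$ is within $3/4+O(m^{-3/2})$ of $1$, and $y$ satisfies $S$. Hence $\ab{\xi_p}<1/2$ for at least $\alpha m/6$ indices, and $\nm{\xi}^2/m\le1-\alpha/8+O(1/m)$. The Gram matrix of the block is within $O(1/m)$ in Frobenius norm of
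\[
\begin{bmatrix}1&\xi^*/\sqrt m\\\xi/\sqrt m&I\end{bmatrix},
\]
whose least eigenvalue is $1-\nm{\xi}/\sqrt m\ge\alpha/16-O(1/m)$. This proves the claim.

Now let $X$ be a configuration in $\Bbbk^d$ with $\ell_{\mathcal{T}}(X)<s/2$. Let $G$ be the Gram matrix of the core and $G_0$ its block diagonal part. Fewer than $s/(2(m+1))$ blocks have loss at least $m+1$, so $G_0$ has fewer than $s/2$ eigenvalues below $\alpha/20$. But $G$ has rank at most $r-s$. By the Eckart--Young theorem,
\[
8Q_-(X)\ge\nm{G-G_0}_F^2\ge(s/2)(\alpha/20)^2 .
\]
The other configurations have $\frac12\ell_{\mathcal{T}}(X)\ge s/4$. Thus $\Delta_d\ge\alpha^2s/6400$.

Choose $\tau$ to be a small absolute constant. Then \eqref{eq:gap} is at least a constant times $s/r^2$. Since $s\ge(R-d)/2$ and $r\le R\le2d$, we have $s/r^2\ge\delta/4$.
\end{proof}

\subsection{The last rank}

When $d=R-1$ and $n=D(R)$ there is no room for tests, and the soft pairs must carry the whole instance. By Karp's reduction \cite{Kar}, $\Phi$ yields in polynomial time a graph with $m'$ vertices and an integer $3\le q\le m'$, such that $\Phi$ is satisfiable if and only if the graph has a $q$-clique. We may again assume that $m'$ is large.

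\begin{proposition}\label{prop:last}
If $d=R-1$ and $R\ge m'$, then in time polynomial in $n$ one can encode $\Phi$ by a matrix of size $n$ with gap at least $\delta/(960\,m'^{\,8})$.
\end{proposition}
\begin{proof}
Take $r=R$, $z=\mathbf{1}$, $\beta=\sqrt{r-q}$, $\tau=m'^{\,-3}$, and no tests. Place the vertices of the graph in the core, and let the soft pairs be its edges. The size is at most $D(R)\le n$, and $W\le40R^2/\tau$.

If there is a $q$-clique, assign to it the vertices of a regular simplex centered at the origin of a $(q-1)$-dimensional subspace. Assign an orthonormal basis of the orthogonal complement to the other $r-q$ indices. Then $\nm{Xz}=\beta$, and $g_{ij}=-1/(q-1)$ on the clique. So
\[
\Delta_d\le\Delta_\yes\coloneqq\tau(1+\tau)^2\frac{q}{2(q-1)} .
\]

Suppose there is no $q$-clique. The Gram matrix of $r$ vectors in $\Bbbk^{r-1}$ has a unit null vector $u$. By the Motzkin--Straus theorem \cite{MS}, the sum of $\ab{u_i}^2\ab{u_j}^2$ over the edges is at most $(q-2)/(2(q-1))$. From $u^*Gu=0$ and Cauchy--Schwarz,
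\begin{align*}
1\le4\Bigl(\sum_{i<j}\ab{u_iu_jg_{ij}}\Bigr)^2
&\le4Q_-(X)\sum_{i<j}\frac{(1+\theta_{ij})^2}{\theta_{ij}}\ab{u_i}^2\ab{u_j}^2\\
&\le4Q_-(X)\biggl[\frac{(1+\tau)^2}{\tau}\cdot\frac{q-2}{2(q-1)}+2\biggr].
\end{align*}
Hence
\[
\Delta_d\ge\Delta_\no\coloneqq\tau\biggl[2(1+\tau)^2\frac{q-2}{q-1}+8\tau\biggr]^{-1}.
\]
Finally,
\[
\frac{\Delta_\no-\Delta_\yes}{\tau}=\frac1{2(q-1)(q-2)}+O(\tau)\ge\frac1{4m'^{\,2}},
\]
and the result follows from \eqref{eq:gap} and $\delta\le2/R^2$.
\end{proof}

The three propositions cover every rank below $R$, and yield \eqref{eq:threshold} and \eqref{eq:order}.

\begin{theorem}[Complexity threshold]\label{thm:main}
There is an absolute constant $c>0$ such that, for every $0<\varepsilon\le1/4$ and in each setting, there are an integer $k$ and a deterministic algorithm with the following property. Given $\Phi$, any $n\ge\ab{\Phi}^k$, and any $1\le d<R(n)$, it computes in time polynomial in $n$ a rational matrix $M$ of size $n$ and a rational $t$ that encode $\Phi$ with gap
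\[
\rho=\begin{cases}c\,\delta&\text{if }n-D(d+1)\ge n^\varepsilon,\\ n^{-\varepsilon}\delta&\text{otherwise.}\end{cases}
\]
The first case includes every $d\le R-2$.
\end{theorem}
\begin{proof}
Choose $k$ so that $n^\varepsilon\ge\max(m,m')^{10}$, and let $c=\min(c_1,c_2)$. If $n-D(d+1)\ge n^\varepsilon$, then Proposition~\ref{prop:far} or Proposition~\ref{prop:near} applies. If $d\le R-2$, then $n-D(d+1)\ge D(R)-D(R-1)\ge R\ge n^\varepsilon$. So in the second case $d=R-1$, and Proposition~\ref{prop:last} applies.
\end{proof}

\section{The optimal approximation factor}\label{sec:sharp}

The constraints in $\mathcal{O}^\pm$ use the fewest possible indices, but they lose a constant factor in the gap. When $d$ is small compared with $\sqrt n$, we can replace them by random constraints on long sums and recover the constants of Theorem~\ref{thm:ineq}.

We need the hardness of label cover \cite{ALMSS,Raz}; see \cite[Section~2]{Fei}. For every $\zeta>0$ there are an integer $L$ and a polynomial-time algorithm that turns $\Phi$ into a bipartite graph $(V,V',E)$, regular on the side $V$, with a map $\pi_e:[L]\to[L]$ for each edge. Here $[L]=\{1,\dots,L\}$. A labeling of the vertices by $[L]$ satisfies $e=(u,u')$ if $\pi_e$ sends the label of $u$ to that of $u'$. If $\Phi$ is satisfiable, some labeling satisfies all the edges. Otherwise no labeling satisfies more than $\zeta\ab{E}$ of them.

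\begin{theorem}[Optimality of the semidefinite relaxation]\label{thm:sharp}
For every $0<\varepsilon<1$ there are an integer $k$ and a randomized algorithm with the following property. Given $\Phi$, $n\ge\ab{\Phi}^k$, and $k\le d\le\sqrt n/k$, it computes in time polynomial in $n$ a rational matrix of size $n$ and a rational threshold that, with probability at least $9/10$, encode $\Phi$ with gap
\[
\frac{1-\varepsilon}{\kappa d}\ \text{ for any prescribed norm in \eqref{eq:norms}},\qquad\text{or}\qquad\frac{1-\varepsilon}{2\kappa d}\ \text{ in the setting of }\mathbb{S}^n_+ .
\]
\end{theorem}
\begin{proof}
Fix a rational $\eta>0$, small in terms of $\varepsilon$, and put $\lambda=\eta/12$ and $\zeta=\eta^2/4$. The integer $k$ will be large in terms of $\eta$. Taking disjoint copies of the label cover instance, arrange that $d\le\ab{V}\le d+\operatorname{poly}(\ab{\Phi})$. Split $V$ into classes $V_1,\dots,V_d$, each of size at least $\ab{V}/(2d)$.

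We will impose constraints $\nm{Tv}=1$ on a matrix $T$ with \emph{arbitrary} columns $t_{u,l}\in\Bbbk^d$, indexed by $(V\cup V')\times[L]$. They are of two kinds.

\emph{Edge constraints.} For each edge $e=(u,u')$, consider the $L+2$ sets
\begin{equation}\label{eq:sets}
\{u\}\times[L],\qquad\{u'\}\times[L],\qquad
\bigl(\{u\}\times\pi_e^{-1}(j)\bigr)\cup\bigl(\{u'\}\times([L]\setminus\{j\})\bigr)\quad(j\in[L]).
\end{equation}
For each of them, include every vector $v$ with entries $\pm1$ on the set and $0$ elsewhere, with weight $1/(\eta\lambda^2d\ab{E})$. For large $k$ there are at most $n/4$ such constraints, and their total weight is at most $\eta$.

\emph{Sampled constraints.} Include $N=\lfloor n/4\rfloor$ independent samples, each of weight $1/N$, of
\begin{equation}\label{eq:sample}
v=d^{-1/2}\sum_{a=1}^d\sum_{l=1}^L\epsilon_{a,l}\,e_{u_a,l}.
\end{equation}
Here $u_a$ is uniform in $V_a$, and $\epsilon_{a,l}$ is uniform in $\{\pm1\}$ over $\mathbb{R}$ and in $\{(\pm1\pm\mathrm{i})/\sqrt2\}$ over $\mathbb{C}$. All these choices are independent.

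List all the constraints as $v_i$, with weights $\mu_i$. Let $W=\sum_i\mu_i\le1+\eta$ and
\[
\ell(T)=\sum_i\mu_i\min\{(\nm{Tv_i}-1)^2,\lambda^2\}.
\]

\underline{\textsc{Step I}: the satisfiable case.}\; Take a labeling that satisfies all the edges. If $l$ is the label of $u$, put $t_{u,l}=e_a$ for $u\in V_a$ and $t_{u,l}=e_1$ for $u\in V'$. Set the other columns to zero. Each set in \eqref{eq:sets} contains exactly one nonzero column, and the columns selected by \eqref{eq:sample} that are nonzero are $e_1,\dots,e_d$. So $\nm{Tv_i}=1$ for all $i$.

In Steps II--IV we assume that $\Phi$ is unsatisfiable. We show that with probability at least $9/10$,
\begin{equation}\label{eq:loss}
\ell(T)\ge\ell_0\coloneqq\frac{1-C\sqrt\eta}{2\kappa d}\quad\text{for all }T,
\end{equation}
where $C$ is an absolute constant. It suffices to consider those $T$ for which the edge constraints contribute less than $1/d$.

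\underline{\textsc{Step II}: most columns are short.}\; Put $y_{u,l}=\nm{t_{u,l}}^2$. Call $u\in V$ \emph{good} if $\ab{\sum_ly_{u,l}-1}\le\eta$ and $\max_ly_{u,l}\le\eta$, and \emph{bad} otherwise. Call an edge \emph{accurate} if all its constraints hold up to $\lambda$. At most $\eta\ab{E}$ edges are inaccurate. For an accurate edge, averaging $\nm{Tv}^2$ over the signs shows that the sum of $y$ over each set in \eqref{eq:sets} is within $3\lambda=\eta/4$ of $1$. Subtracting two such sums gives $y_{u',\pi_e(l)}\ge y_{u,l}-\eta/2$ for every $l$.

Label each $u\in V$ by a maximizer of $y_{u,l}$. Label each $u'\in V'$ at random, with probabilities proportional to $y_{u',j}$, or arbitrarily if these all vanish. If $(u,u')$ is accurate and $u$ is bad, then $\max_ly_{u,l}>\eta$, so the edge is satisfied with probability at least $\eta/4$. By regularity, the fraction $\phi$ of bad vertices obeys $(\phi-\eta)\eta/4\le\zeta$. Hence $\phi\le2\eta$.

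\underline{\textsc{Step III}: the expected loss.}\; In \eqref{eq:sample}, the expected number of bad $u_a$ is at most $4\eta d$. With probability at least $1-2\sqrt\eta$, there are at most $2\sqrt\eta\,d$ of them. Condition on such a choice of $u_1,\dots,u_d$, and let $J$ be the set of indices $(u_a,l)$ with $u_a$ good. Since the columns lie in $\Bbbk^d$,
\[
\sum_{\substack{j,j'\in J\\ j\ne j'}}\ab{\langle t_j,t_{j'}\rangle}^2\ge\frac1d\Bigl(\sum_{j\in J}y_j\Bigr)^2-\sum_{j\in J}y_j^2\ge\bigl[(1-\eta)^2(1-2\sqrt\eta)^2-2\eta\bigr]d\ge(1-8\sqrt\eta)d .
\]
Let $F=\nm{Tv}^2-1$. Its variance over the $\epsilon_{a,l}$ equals $2/(\kappa d^2)$ times the same sum taken over all the indices $(u_a,l)$. Therefore
\[
\E_\epsilon F^2\ge s^2\coloneqq2(1-8\sqrt\eta)/(\kappa d).
\]
Over either field, $F$ is a real polynomial of degree at most two in independent signs. Bonami's lemma \cite[Section~9.1]{OD} gives $\E_\epsilon F^4\le81(\E_\epsilon F^2)^2$. Put $\vartheta=s/\sqrt\eta$. Scale $F$ down until its second moment is $s^2$, and use $\min(x,\vartheta^2)\ge x-x^2/\vartheta^2$. On removing the conditioning we get
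\begin{equation}\label{eq:trunc}
\E\min(F^2,\vartheta^2)\ge(1-2\sqrt\eta)(1-81\eta)s^2 .
\end{equation}

\underline{\textsc{Step IV}: sampling.}\; In terms of $vv^*$, each event $\{F^2>x\}$ is a union of two half-spaces in a real vector space of dimension at most $(L\ab{V})^2$. As $T$ and $x\ge0$ vary, these events form a class of VC dimension $O(L^2\ab{V}^2)$. For a class of VC dimension $h$, the largest deviation between empirical and true probabilities has expectation $O(\sqrt{h/N})$ \cite[Theorem~8.3.23]{Ver}. For large $k$, this deviation is thus at most $\eta^2$ with probability at least $9/10$.

On that event, integration over $0\le x\le\vartheta^2$ shows that for every $T$ the sample mean of $\min(F^2,\vartheta^2)$ is within $\eta s^2$ of its expectation. For large $k$ we also have $\vartheta\le\lambda$, and so
\[
\min\{(\sqrt{1+F}-1)^2,\lambda^2\}\ge\frac{\min(F^2,\vartheta^2)}{4(1+\lambda)} .
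\]
Together with \eqref{eq:trunc}, this proves \eqref{eq:loss}.

\underline{\textsc{Step V}: the matrix.}\; Let $\Lambda=\diag(\sqrt{\mu_i})$, and let $P$ be the orthogonal projection onto the range of the matrix with rows $\sqrt{\mu_i}\,v_i^*$. For $0\le\nu\le1-\lambda$, put
\[
M=\Lambda\bigl(P-\tfrac\nu2I\bigr)\Lambda .
\]
Its order is at most $n/2$, so its size is at most $n$ even as a rectangular matrix. For any $Y$ with columns $y_i\in\Bbbk^d$, least squares gives
\begin{equation}\label{eq:ls}
\nm{Y\Lambda P}_F^2=\max_T\sum_i\mu_i\bigl(2\Re\langle y_i,Tv_i\rangle-\nm{Tv_i}^2\bigr).
\end{equation}
In the satisfiable case, the vectors $y_i=Tv_i$ from Step I show that $\nm{M}_{\gamma,d}\ge(1-\nu/2)W$.

Now assume \eqref{eq:loss}. For $\nm{y}\le1$ and any $x$,
\begin{equation}\label{eq:clip}
2\Re\langle y,x\rangle-\nm{x}^2-\nu\nm{y}^2\le1-\nu-\min\{(\nm{x}-1)^2,\lambda^2\}.
\end{equation}
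Indeed, if $\nm{x}\ge\nu$, the maximum over $y$ is $1-\nu-(\nm{x}-1)^2$. If $\nm{x}<\nu$, it is $\nm{x}^2(1/\nu-1)\le1-\nu-(1-\nu)^2$. Given configurations $X,X'$, put $Y=(X+X')/2$ and $Y'=(X-X')/2$. Then $\nm{Y\Lambda}_F^2+\nm{Y'\Lambda}_F^2=W$, and by \eqref{eq:ls} and \eqref{eq:clip},
\begin{align*}
\Re\tr(XMX'^*)&=\tr(YMY^*)-\tr(Y'MY'^*)\\
&\le\nm{Y\Lambda P}_F^2-\nu\nm{Y\Lambda}_F^2+\nu W/2\le(1-\nu/2)W-\ell_0 .
\end{align*}
By \eqref{eq:relations}, this upper bound and the preceding lower bound apply to all three norms. We thus have a gap of $\ell_0/((1-\nu/2)W)$.

For $\nu=0$, the matrix $M$ is positive semidefinite and the gap is $(1-O(\sqrt\eta))/(2\kappa d)$. For $\nu=1-\lambda$, the gap is $(1-O(\sqrt\eta))/(\kappa d)$. The entries of $M$ are found by linear algebra over $\mathbb{Q}(\mathrm{i},\sqrt{\kappa d})$. Padding and sufficiently fine rounding, as in Section~\ref{sec:hard}, complete the proof.
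\end{proof}

Since $\chi(\kappa d)=1-1/(2\kappa d)+O(d^{-2})$, Theorems~\ref{thm:ineq} and \ref{thm:sharp} give \eqref{eq:sharp}.

\section{Applications}\label{sec:apps}

\subsection{The Friedland--Lim conjecture}

We now state the dichotomy for a rank prescribed as a function of the size.

\begin{corollary}\label{cor:dichotomy}
Let $d=d(n)\ge1$ be computable in time polynomial in $n$. The following hold in each setting.
\begin{enumerate}[\upshape (i)]
\item If $d(n)\ge R(n)$ for all $n$, then $\nm{\cdot}_{\bullet,d}$ can be computed to any prescribed accuracy in polynomial time.
\item If $d(n)\le R(n)-1$ for all large $n$, then it is NP-hard to approximate within $1+n^{-1-\varepsilon}$, for every $\varepsilon>0$.
\item If $d(n)\le R(n)-2$ for all large $n$, then it is NP-hard to approximate within $1+c\delta$, while its semidefinite relaxation approximates it within $1+11\delta$.
\end{enumerate}
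\end{corollary}
\begin{proof}
Part (i) follows from Proposition~\ref{prop:stable} and semidefinite programming. For the others, apply Theorem~\ref{thm:ineq} and Theorem~\ref{thm:main}, the latter with a smaller $\varepsilon$, and note that $\delta\ge1/R^2\ge1/(2n)$.
\end{proof}

For rectangular matrices the threshold is expressed through $p+q$, as it is in the conjecture, and our hard matrices near the threshold are far from square. Hardness cannot hold for every individual shape, since the relaxation is also exact when $d\ge\min(p,q)$. For $p\times p$ matrices, the positive semidefinite instances and \eqref{eq:relations} give hardness for all $d<R(p)$. We have not determined the threshold for each shape separately.

\subsection{Maxcut}

If $L$ is the Laplacian of a graph with weights $w_{ij}\ge0$, then
\[
\frac14\nm{L}_{\gamma,d}=\max_{x_i\in\mathbb{R}^d,\ \nm{x_i}=1}\ \sum_{i<j}w_{ij}\frac{1-\langle x_i,x_j\rangle}{2}
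\]
is its rank-$d$ maxcut. This is the problem that the Burer--Monteiro method \cite{BM} solves in place of the Goemans--Williamson relaxation. When $d(d+1)/2>n$, it has no spurious second-order critical points for generic costs \cite{BVB}, and this condition is essentially necessary for such a guarantee \cite{WW}. Those results concern local search. Corollary~\ref{cor:dichotomy} concerns all algorithms: rank-$d$ maxcut on $n$ vertices is a semidefinite program if $(d+1)(d+2)/2>n$, and is NP-hard otherwise.

Two quantitative questions remain. We do not know whether the factor $n^{-\varepsilon}$ in Theorem~\ref{thm:main} can be removed when $d=R-1$ and $n<D(R)+n^\varepsilon$. Nor do we know the leading constant in the optimal factor when $d$ is proportional to $\sqrt n$, or for Laplacians at growing rank.

\end{document}
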